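\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\operatorname{sg}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{A Phase Plane without a Phase Space:\\ Global Center Manifolds for Totally Positive Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $u-cu'=K*S(u)$ for stationary and traveling waves of a neural field reduces exactly, at all amplitudes, to a second-order differential equation. The kernel $K$ is a Gaussian or, more generally, an even totally positive function, $S$ is an arbitrary sigmoid, and $c$ is an arbitrary speed. The bounded solutions are precisely the bounded orbits of a Lipschitz vector field on the plane. No bifurcation point, spectral gap, or rational Fourier transform is needed. In place of the contraction argument of center manifold theory, we use the sign of Green's functions with prescribed zeros. As applications, we prove uniqueness of solitary waves for general increasing nonlinearities and classify all bounded stationary states.
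\end{abstract}

\section{Introduction}

Stationary solutions and traveling waves of a scalar reaction-diffusion equation are orbits of a planar vector field. Much of their theory follows from this fact. A solution is determined by its value and slope at one point, pulses are unique, and a bounded stationary solution is constant, monotone, a single pulse, or periodic.

The phase plane is lost when diffusion is replaced by nonlocal coupling. Our model is the neural field equation $\partial_tu=-u+K*S(u)$, with connectivity kernel $K$ and increasing firing rate $S$ \cite{amari}. Profiles of waves with speed $c$ solve
\begin{equation}\label{e:tw}
u-cu'=K*S(u),\qquad x\in\R .
\end{equation}
This equation couples each point to the entire line and has no associated initial-value problem. It is not evident that its bounded solutions form a finite-dimensional set.

Two routes back to differential equations are known. If $K$ has a rational Fourier transform, then \eqref{e:tw} is a differential equation, usually of high order \cite{LT}. For general exponentially localized kernels, Faye and Scheel \cite{FS} constructed center manifolds in a space of trajectories and obtained a reduced vector field from the action of translations; see also \cite{BS,CS}. Their reduction rests on a contraction argument and describes small solutions near a bifurcation. They point out that conclusions of Poincar\'e--Bendixson type are hard to reach without such a flow.

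Much less is known at large amplitude. Comparison and variational methods yield monotone fronts and bumps \cite{EM,KO,HM1}, but do not describe the set of all solutions. Uniqueness of solitary waves is posed as an open problem in \cite{HM1}. It is proved in \cite{HM2} for a piecewise linear nonlinearity under a shape constraint. For a Heaviside firing rate, Faye and Kilpatrick \cite{FK} conjecture that there are no stationary states beyond the explicitly known ones.

\paragraph{Summary of main results.}
We remove the restriction to small solutions for a natural class of kernels. A function $K$ is \emph{totally positive} if $\det\big(K(x_i-y_j)\big)\ge0$ for all $x_1<\dots<x_n$, $y_1<\dots<y_n$ and all $n$. Examples are the Gaussian, $\operatorname{sech}^\alpha x$ for $\alpha>0$, and $(1+|x|)e^{-|x|}$.

\begin{thm}\label{t:intro}
Let $K$ be an even, totally positive probability density other than a two-sided exponential. Let $S\in C^1(\R)$ be bounded with $S'>0$, and let $c\in\R$. There is a globally Lipschitz function $g:\R^2\to\R$ such that a bounded function solves \eqref{e:tw} if and only if it solves
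\begin{equation}\label{e:ode}
u''=g(u,u').
\end{equation}
\end{thm}

For the excluded kernel, \eqref{e:tw} is already a differential equation of order two or three. Theorem \ref{t:intro} makes planar dynamics available for the nonlocal problem, including the Poincar\'e--Bendixson theorem. To state a typical consequence, put
\begin{equation}\label{e:V}
V(p)=\int_0^p\big(S(t)-t\big)S'(t)\md t .
\end{equation}

\begin{cor}\label{c:bist}
Suppose in addition that $S$ has exactly three fixed points $u_1<u_2<u_3$, with $S'(u_1),S'(u_3)<1<S'(u_2)$. Replacing $u$ by $-u$ if necessary, let $V(u_1)\le V(u_3)$. Up to translation, the nonconstant bounded solutions with $c=0$ are exactly the following:
\begin{itemize}
\item one periodic solution with minimum $p$, for each $p\in(u_1,u_2)$;
\item one even bump asymptotic to $u_1$, if $V(u_1)<V(u_3)$;
\item one increasing front from $u_1$ to $u_3$ and its mirror image, if $V(u_1)=V(u_3)$.
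\end{itemize}
For each $c\neq0$ there are at most two nonconstant bounded solutions up to translation, monotone or not.
\end{cor}

The closest earlier results concern differential equations. Van den Berg \cite{vdB}, following \cite{AT,BCT}, showed for a class of fourth-order equations that bounded solutions do not cross in the $(u,u')$-plane. This was used to classify singular solutions of the critical biharmonic equation \cite{FrK}, a classification since extended to higher orders \cite{AW,Ko}. Planar behavior of individual limit sets is also known for monotone cyclic feedback systems \cite{MPSm,MPSe} and for flows preserving a cone of rank two \cite{Sa}. All of these results start from a differential equation or a semiflow, and neither is available for a Gaussian kernel.

From \cite{FS} we take the idea of parameterizing whole trajectories over a finite-dimensional kernel and differentiating the shift. The sign properties of Green's functions that we use go back to Gantmacher and Krein \cite{GK}. The main new step shows that the difference of two solutions is reproduced by the Green's function pinned at its own zeros, even when there are infinitely many of them. All contributions to this representation have the same sign. This yields a Harnack estimate for functions that change sign, and the estimate takes the place of the contraction.

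\paragraph{Outline.} Section \ref{s:main} contains the precise statements and Section \ref{s:proofs} their proofs. Section \ref{s:appl} classifies stationary states and waves. Section \ref{s:disc} shows what can fail without total positivity.

\section{Global center manifolds --- main result and extensions}\label{s:main}

\subsection{Setup and main assumptions}

\paragraph{Assumptions on the kernel.} We write $\hat f(\xi)=\int f(x)e^{-i\xi x}\md x$.

\medskip\noindent\textbf{Hypothesis (H1)} \emph{We have $\hat K=1/m$, where
\[
m(\xi)=e^{\gamma\xi^2}\prod_{j\ge1}(1+\sigma_j^2\xi^2),\qquad \gamma\ge0,\quad \sigma_1\ge\sigma_2\ge\dots\ge0,\quad \sum_j\sigma_j^2<\infty,
\]
and $\gamma>0$ or $\sigma_2>0$.}\medskip

We use Schoenberg's theorem \cite{Sch,Ka}. It states that the totally positive probability densities are those whose two-sided Laplace transform is, near the origin, the reciprocal of an entire function
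\[
e^{-\gamma\nu^2+\tau\nu}\prod_j(1+\tau_j\nu)e^{-\tau_j\nu},\qquad \gamma\ge0,\quad \tau,\tau_j\in\R,\quad 0<\gamma+\sum_j\tau_j^2<\infty .
\]
Thus (H1) describes exactly the kernels of Theorem \ref{t:intro}. Such a $K$ is a convolution of Gaussian and two-sided exponential densities. It is positive and log-concave, and $K''(0)<0$, so $K'<0$ on $(0,\infty)$. Also $m(\xi)\ge C^{-1}(1+\xi^4)$.

Fix $c\in\R$ and define $G=(1-c\partial_x)^{-1}K$ by
\[
\int G(x)e^{-\nu x}\md x=\frac1{E(\nu)},\qquad E(\nu)=(1-c\nu)e^{-\gamma\nu^2}\prod_j(1-\sigma_j^2\nu^2).
\]
By Schoenberg's theorem, $G$ is again a totally positive probability density. The formula holds for $\operatorname{Re}\nu\in\Sigma$, the largest real interval around $0$ on which $E>0$. Since $G$ has a Gaussian factor or two two-sided exponential factors,
\begin{equation}\label{e:Greg}
e^{-\kappa x}G^{(k)}\in L^1\qquad\text{for }\kappa\in\Sigma,\quad 0\le k\le3 .
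\end{equation}
The same holds for $K$ whenever $|\kappa|\sigma_1<1$.

\paragraph{Assumptions on the nonlinearity.}\mbox{}

\medskip\noindent\textbf{Hypothesis (H2)} \emph{We have $S(u)=\lambda u+N(u)$ with $0<\lambda<1$ and $N$ bounded, and all difference quotients of $S$ lie in an interval $[a_0,A]\subset(0,\infty)$.}\medskip

The condition at infinity is a normalization, which can be arranged by changing $S$ outside the range of the solutions of interest. The ratio $A/a_0$ is arbitrary.

The function $\log E$ is strictly concave on $\Sigma$ and tends to $-\infty$ at both ends. Hence $E(\nu)=\lambda$ has exactly two roots $\nu_-<0<\nu_+$ in $\Sigma$. We set
\[
\E_0=\operatorname{span}\{e^{\nu_-x},e^{\nu_+x}\},\qquad \Q u=(u(0),u'(0)),\qquad
\M=\{u\in\E_0+L^\infty(\R): u\text{ solves }\eqref{e:tw}\}.
\]
On $\E_0+L^\infty$, equation \eqref{e:tw} is equivalent to $u=G*S(u)$. Indeed, for $c\ne0$ the difference of the two sides is a multiple of $e^{x/c}$, and $1/c\notin[\nu_-,\nu_+]$. The set $\M$ is translation invariant and contains every bounded solution.

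\subsection{Main result --- precise statement}

\begin{thm}[Global center manifold]\label{t:main}
Assume (H1) and (H2), and let $c\in\R$. Then $\M\subset C^2(\R)$, and the following hold.
\begin{enumerate}
\item \emph{(global coordinates)} The map $\Q:\M\to\R^2$ is a bijection.
\item \emph{(Lipschitz manifold)} There are $C,\beta>0$ such that, for all $u,\tilde u\in\M$ and $x\in\R$,
\[
\sum_{k=0}^2|u^{(k)}(x)-\tilde u^{(k)}(x)|\le Ce^{\beta|x|}\,|\Q u-\Q\tilde u| .
\]
\item \emph{(reduced equation)} The formula $g(\Q u)=u''(0)$ defines a globally Lipschitz function, and $\M$ is exactly the set of solutions of \eqref{e:ode}.
\item \emph{(structure)} The sign of $g(p,0)$ is that of $p-S(p)$. If $c=0$, then $g(p,-q)=g(p,q)$.
\end{enumerate}
\end{thm}

No spectral gap is available here. For the Gaussian and $c=0$, the linearization at a state with slope $S'=a$ has the exponents $\nu$ given by $\gamma\nu^2=-\log a+2\pi ik$, $k\in\mathbb Z$. The manifold follows the pair with $k=0$. The real parts of this pair are large when $a$ is small, while those of the discarded exponents with $k=\pm1$ are small when $a$ is large.

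\subsection{Extensions --- degenerate nonlinearities and inhomogeneous media}

The qualitative conclusions do not require a lower bound on the slope of $S$.

\begin{thm}[Non-crossing and uniqueness]\label{t:deg}
Assume (H1), and let $S$ be locally Lipschitz and strictly increasing.
\begin{enumerate}
\item Two bounded solutions of \eqref{e:tw} with the same value and slope at one point coincide.
\item If $c=0$, a bounded solution is even about each of its critical points. If it is nonconstant, then it has no critical point, or exactly one, or it is periodic with two critical points per period.
\item Let $S(u_*)=u_*$, and let $S$ have Lipschitz constant less than $1$ near $u_*$. Up to translation, there are at most two nonconstant bounded solutions with $u(-\infty)=u_*$, one approaching $u_*$ from each side.
\end{enumerate}
\end{thm}

In particular, if $S$ is $C^1$ with $S(0)=0$ and $S'(0)<1$, then $u=K*S(u)$ has at most one positive solution vanishing at infinity, up to translation. No symmetry or unimodality of the solution is assumed. For kernels satisfying (H1), this answers the uniqueness question of \cite{HM1} for solitary waves.

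One may also let $N=N(x,u)$ depend measurably on $x$, with (H2) holding uniformly. The proof below then shows that evaluation of $(u,u')$ at any point is a bijection $\M\to\R^2$. The reduced equation becomes $u''=g(x,u,u')$, with $g$ uniformly Lipschitz in $(u,u')$.

\subsection{Applying the result --- kernels and equations}

The Gaussian corresponds to $\sigma_j\equiv0$. A normalized $\operatorname{sech}^\alpha x$ has $\gamma=0$ and $\sigma_j=1/(\alpha+2j-2)$. Finite products give the differential equations $\prod_j(1-\sigma_j^2\partial_x^2)u=S(u)$ of any even order. The class is closed under dilation and convolution.

Other stationary problems take the form \eqref{e:tw} after a substitution. For the mean-field Ising equation $w=\tanh(bK*w+h)$ with $b>0$, set $u=K*w$. For the nonlocal Allen--Cahn equation $K*w-w+F(w)=0$ with $F'<1$, set $u=w-F(w)$ and $S=(\mathrm{id}-F)^{-1}$.

\section{Proofs of the main results}\label{s:proofs}

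The difference of two solutions satisfies a linear equation $v=G*(av)$ with $a>0$. Sections \ref{s:green}--\ref{s:harnack} study this equation, and Section \ref{s:concl} returns to the nonlinear problem. We assume (H1) throughout.

\subsection{Green's functions with prescribed zeros}\label{s:green}

For finite real measures $\ell,k$ put $B(\ell,k)=\iint G(x-y)\md\ell(x)\md k(y)$. Define
\[
\|\ell\|_K^2=\int\frac{|\hat\ell|^2}{m}\frac{\mathrm d\xi}{2\pi},\qquad
\|\ell\|_G^2=\int\frac{|\hat\ell|^2}{m\,(1+c^2\xi^2)}\frac{\mathrm d\xi}{2\pi},\qquad
\|\phi\|_X^2=\int m\,(1+c^2\xi^2)|\hat\phi|^2\frac{\mathrm d\xi}{2\pi},
\]
and let $X$ be the Hilbert space of real functions with $\|\phi\|_X<\infty$. Since $1/\hat G=m\,(1-ic\xi)$,
\begin{equation}\label{e:B}
B(\ell,\ell)=\|\ell\|_G^2,\qquad |B(\ell,k)|\le\|\ell\|_G\|k\|_K,\qquad \Big|\int\phi\md\ell\Big|\le\|\ell\|_G\|\phi\|_X .
\end{equation}
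The first identity is where the evenness of $K$ enters. We also have $\|\delta_x\|_K^2=K(0)$. If $\ell\in L^1\cap L^2$ is supported in an interval $I$, then $m\ge1$ and $K\le K(0)$ give
\begin{equation}\label{e:Knorm}
\|\ell\|_K^2\le\min\{1,K(0)|I|\}\,\|\ell\|_{L^2}^2 .
\end{equation}

Let $W\subset\R$ be finite, possibly empty. Since $B$ is positive definite, there is a unique measure $\ell^W=\ell-\sum_{w\in W}\alpha_w\delta_w$ with $B(\ell^W,\delta_w)=0$ for all $w\in W$. Put
\[
B^W(\ell,k)=B(\ell^W,k),\qquad G^W(x,y)=B^W(\delta_x,\delta_y).
\]
The bilinear form $B^W$ has kernel $G^W$, which vanishes if $x\in W$ or $y\in W$. From \eqref{e:B} we get $\|\ell^W\|_G^2=B(\ell^W,\ell)\le\|\ell^W\|_G\|\ell\|_K$. Hence, uniformly in $W$,
\begin{equation}\label{e:BW}
B^W(\ell,\ell)=\|\ell^W\|_G^2,\qquad \|\ell^W\|_G\le\|\ell\|_K,\qquad |B^W(\ell,k)|\le\|\ell\|_K\|k\|_K .
\end{equation}

The function $G^W$ is a Schur complement:
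\[
G^W(x,y)=\det\begin{pmatrix}G(x-y)&G(x-w')\\ G(w-y)&G(w-w')\end{pmatrix}_{w,w'\in W}\Big/\ \det\big(G(w-w')\big)_{w,w'\in W}.
\]
The denominator is nonzero, hence positive. Ordering the rows and columns of the numerator and using total positivity, we find
\begin{equation}\label{e:sign}
\sg_W(x)\sg_W(y)\,G^W(x,y)\ge0,\qquad\text{where }\sg_W(x)=(-1)^{\#\{w\in W:\,w<x\}}.
\end{equation}

We need a strict version near the diagonal. Call a set $\rho$-separated if its points are at least $\rho$ apart, and put $\omega_W=\min\{1,\operatorname{dist}(\cdot,W)\}$.

\begin{lem}\label{l:lower}
For each $\rho\in(0,1]$ there are $r,b_0\in(0,1]$ such that every finite $\rho$-separated set $W$ satisfies
\[
|G^W(x,y)|\ge b_0\,\omega_W(x)\,\omega_W(y)\qquad\text{for }|x-y|\le r .
\]
\end{lem}

\begin{proof}
Let $\chi(t)=\big(\sin(6t/\rho)/(6t/\rho)\big)^2$, so that $\hat\chi$ has compact support. If $\{t_i\}$ is finite and $\rho/2$-separated, the symmetric matrix $(\chi(t_i-t_j))$ has unit diagonal and off-diagonal row sums at most $2\sum_k(3k)^{-2}<1/2$. Hence there is a function $\psi=\sum_j\alpha_j\chi(\cdot-t_j)$, with $\sum_j|\alpha_j|\le2$, that equals $1$ at a chosen $t_i$ and vanishes at the others.

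We may assume $x,y\notin W$. We distinguish two cases, and in each we define measures $k_t$ and a function $\phi$.
\begin{itemize}
\item If $\operatorname{dist}(x,W)\ge\rho/2$, put $k_t=\delta_t$. Let $\phi=\psi$, with $\psi(x)=1$ and $\psi=0$ on $W$.
\item If $|x-z|<\rho/2$ for some $z\in W$, put $k_t=(\delta_t-\delta_z)/(t-z)$. Let $\phi(t)=\frac\rho2\sin\big(\pi(t-z)/\rho\big)\psi(t)$, with $\psi(x)=1$ and $\psi=0$ on $W\setminus\{z\}$.
\end{itemize}
In both cases $\phi$ vanishes on $W$, $\int\phi\md k_x\ge1$, and $\|\phi\|_X\le C_\rho$. Therefore
\[
1\le\int\phi\md k_x^W\le C_\rho\|k_x^W\|_G .
\]
Also $|\hat k_x-\hat k_y|\le(1+|\xi|)\min\{2,|\xi||x-y|\}$. Since $m\ge C^{-1}(1+\xi^4)$, this gives $\|k_x-k_y\|_K\le C|x-y|^{1/2}$. For $r$ small, depending only on $K$, $c$ and $\rho$, we obtain
\[
B^W(k_x,k_y)\ge\|k_x^W\|_G\big(\|k_x^W\|_G-Cr^{1/2}\big)\ge\tfrac12C_\rho^{-2}.
\]
Finally, $G^W(x,y)$ equals $B^W(k_x,k_y)$ in the first case and $(x-z)(y-z)B^W(k_x,k_y)$ in the second.
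\end{proof}

\subsection{Zeros of solutions to the linear equation}\label{s:zeros}

Fix $A>0$ and $\kappa_-<0<\kappa_+$ in $\Sigma$. We call a function $v$ \emph{admissible} if
\begin{itemize}
\item $v=G*\mu$, where $\mu=av$ and $a$ is measurable with $0<a\le A$;
\item $|v(x)|\le C(e^{\kappa_-x}+e^{\kappa_+x})$ for some $C$;
\item near each of the two ends $\pm\infty$, either $v$ is bounded or $v$ has no zeros.
\end{itemize}
By \eqref{e:Greg}, such a function is $C^2$. The components of $\{v\ne0\}$ are its \emph{nodal intervals}. At this stage we do not know that they are locally finite.

The following cut-off lemma is proved in Appendix \ref{a:cut}. It plays the role of the slowly varying cut-offs in low-dimensional Liouville theorems \cite{BCN}.

\begin{lem}\label{l:cut}
Let $v$ be admissible and $\eps\in(0,1)$. There is a continuous function $\eta:\R\to[0,1]$ such that
\[
\eta\ge1-\eps\ \text{ on }[-1/\eps,1/\eps],\qquad \|\eta v-G*(\eta\mu)\|_X\le\eps,
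\]
and $\eta$ decays faster than any exponential at each end where $v$ is bounded.
\end{lem}

The next lemma represents $v$ through a Green's function pinned at zeros of $v$. The signs in it can be chosen freely, and we shall use two different choices.

\begin{lem}\label{l:rep}
Let $v\not\equiv0$ be admissible, and let $\eps,\eta$ be as above. Assign a sign $s_I=\pm1$ to each nodal interval $I$. There are a finite union $\Omega$ of nodal intervals, containing any prescribed one, and a finite set $W$ of right endpoints of nodal intervals, with the following properties.
\begin{enumerate}
\item[(a)] $\int_{\R\setminus\Omega}\eta|\mu|\le\eps$.
\item[(b)] There is a sign $s$ such that $\sg_W=s\,s_I$ on every nodal interval $I\subset\Omega$.
\item[(c)] For every measure $\ell$ with all exponential moments finite,
\[
\Big|\int\eta v\md\ell-\int_\Omega B^W(\ell,\delta_y)\,\eta(y)\mu(y)\md y\Big|\le\big(1+K(0)^{1/2}\big)\,\eps\,\|\ell\|_K .
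\]
\end{enumerate}
\end{lem}

\begin{proof}
An end at which $v$ is unbounded lies in an unbounded nodal interval. At the remaining ends $\eta\mu$ is integrable. So (a) holds if $\Omega$ contains the unbounded nodal intervals and sufficiently many others. List the chosen intervals from left to right, and put the right endpoint of an interval into $W$ whenever the next interval carries the opposite sign. This gives (b).

Let $e=\eta v-G*(\eta\mu)$. Since $\eta v$ vanishes on $W$, Fubini's theorem gives
\[
\int\eta v\md\ell=\int\eta v\md\ell^W=\int_\R B^W(\ell,\delta_y)\,\eta(y)\mu(y)\md y+\int e\md\ell^W .
\]
By \eqref{e:B} and \eqref{e:BW}, the last term is at most $\eps\|\ell\|_K$ in modulus, and $|B^W(\ell,\delta_y)|\le K(0)^{1/2}\|\ell\|_K$. Now (c) follows from (a).
\end{proof}

\begin{lem}[Lyapunov inequality]\label{l:lyap}
Let $v$ be admissible and bounded on a nodal interval $I$, which may be infinite. If $a\le A_I$ on $I$, then
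\[
A_I\min\{1,K(0)|I|\}\ge1 .
\]
\end{lem}

\begin{proof}
Give every nodal interval other than $I$ the sign of $v$, and give $I$ the opposite of the sign of $v$. Apply Lemma \ref{l:rep} with $I\subset\Omega$ and $\ell=\eta\mu\mathbf 1_I$. By \eqref{e:sign} and (b),
\[
\mu(x)\,G^W(x,y)\,\mu(y)\le0\qquad\text{for }x\in I,\quad y\in\Omega\setminus I .
\]
We may therefore drop $\Omega\setminus I$ in (c) and obtain
\[
A_I^{-1}\|\ell\|_{L^2}^2\le\int_I\eta^2\mu v\le B^W(\ell,\ell)+C\eps\|\ell\|_K\le\|\ell\|_K^2+C\eps\|\ell\|_K .
\]
By \eqref{e:Knorm}, $\big(A_I^{-1}-\min\{1,K(0)|I|\}\big)\|\ell\|_{L^2}\le C\eps$. As $\eps\to0$, the norm $\|\ell\|_{L^2}$ stays bounded away from zero, and the claim follows.
\end{proof}

Thus every nodal interval has length at least $\rho:=\min\{1,1/(AK(0))\}$. The set $Z$ of finite right endpoints of nodal intervals is therefore $\rho$-separated. Let $\omega=\omega_Z$, and take $r,b_0$ from Lemma \ref{l:lower}.

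\begin{prop}[Simple zeros]\label{p:simple}
Every admissible $v\not\equiv0$ satisfies
\begin{equation}\label{e:weak}
|v(x)|\ge b_0\,\omega(x)\int_{|y-x|\le r}\omega(y)|\mu(y)|\md y\qquad\text{for all }x\in\R ,
\end{equation}
and all its zeros are simple.
\end{prop}

\begin{proof}
This time give every nodal interval the sign of $v$, and apply Lemma \ref{l:rep} with $\ell=\delta_x$. By \eqref{e:sign} and (b), the integrand $G^W(x,y)\eta(y)\mu(y)$ has one sign on $\Omega$. Hence
\[
|v(x)|\ge\int_\Omega|G^W(x,y)|\,\eta(y)|\mu(y)|\md y-C\eps .
\]
Since $W\subset Z$, Lemma \ref{l:lower} applies and $\omega_W\ge\omega$. Using (a) and letting $\eps\to0$, we obtain \eqref{e:weak}.

Suppose that $v(x_0)=v'(x_0)=0$. For $x$ near $x_0$ we have $\omega(x)\ge|x-x_0|$. Dividing \eqref{e:weak} by $\omega(x)$ and letting $x\to x_0$ shows that $\mu$, and hence $v$, vanishes on $[x_0-r,x_0+r]$. So the set of multiple zeros is open as well as closed. Since $v\not\equiv0$, it is empty.
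\end{proof}

\subsection{A Harnack estimate}\label{s:harnack}

\begin{prop}\label{p:harnack}
Let $v$ be admissible with $a\ge a_0>0$. Then
\[
|v(x)|+|v'(x)|+|v''(x)|\le Ce^{\beta|x|}\big(|v(0)|+|v'(0)|\big),
\]
where $C$ and $\beta$ depend only on $K,c,a_0,A,\kappa_\pm$.
\end{prop}

\begin{proof}
Assume $v\not\equiv0$, and put $h(x)=\int_{|y-x|\le r/4}\omega|v|\md y$ and $U_x=[x-1,x+1]$.

\emph{Step 1: growth of $h$.} By \eqref{e:weak},
\begin{equation}\label{e:vh}
|v(y)|\ge a_0b_0\,\omega(y)\,h(x')\qquad\text{whenever }|y-x'|\le3r/4 .
\end{equation}
Let $|x-x'|\le r/2$. Multiply \eqref{e:vh} by $\omega(y)$ and integrate over $|y-x|\le r/4$. Because $Z$ is $\rho$-separated, the integral of $\omega^2$ is bounded below, and we get $h(x')\le Ch(x)$. Iterating and covering $U_x$ by short intervals, we find
\begin{equation}\label{e:hgrow}
\int_{U_x}\omega|v|\le Ce^{\beta|x|}h(0)
\end{equation}
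for some $\beta$. We enlarge $\beta$ so that $\beta\ge|\kappa_\pm|$.

\emph{Step 2: local regularity.} The rate $\beta$ may exceed the decay rate of $G$, so we first remove the slowly decaying factors of $G$. Choose $n\ge2$ with $\beta\sigma_{n+1}<1$, and let
\[
P_0(\nu)=(1-c\nu)\prod_{j\le n}(1-\sigma_j^2\nu^2).
\]
Then $M_0=P_0(\partial_x)G$ is a probability measure with $\int e^{\beta|t|}\md M_0<\infty$. If $\gamma=0$, put $P=P_0$ and $M=M_0$. If $\gamma>0$, then $M_0$ has a Gaussian factor, and we put $P=\nu^3P_0$ and $M=M_0'''$. In either case
\[
P(\partial_x)v=M*\mu,\qquad \deg P\ge3,\qquad \int e^{\beta|t|}\md|M|<\infty .
\]
The quantity $\Lambda=\sup_xe^{-\beta|x|}\|v\|_{L^1(U_x)}$ is finite. The elementary estimate for ordinary differential operators on a bounded interval gives
\begin{equation}\label{e:C2}
\|v\|_{C^2(U_x)}\le C\big(\|v\|_{L^1(U_x)}+\|M*\mu\|_{L^1(U_x)}\big)\le C\Lambda e^{\beta|x|}.
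\end{equation}
For $0<t<1$, the set $U_x\cap\{\omega<t\}$ has measure at most $Ct$. We use \eqref{e:C2} on this set and \eqref{e:hgrow} on its complement in $U_x$. This gives $\Lambda\le Ct^{-1}h(0)+Ct\Lambda$. Fixing $t$ small, we conclude that $\Lambda\le Ch(0)$.

\emph{Step 3: control of $h(0)$.} For $0<t\le\min\{\rho,r\}/4$, one of the points $y\in\{0,2t\}$ has $\omega(y)\ge t$. By \eqref{e:vh}, Taylor's formula, and Step 2,
\[
a_0b_0\,t\,h(0)\le|v(y)|\le|v(0)|+2t|v'(0)|+Ct^2h(0).
\]
Fixing $t$ small gives $h(0)\le C(|v(0)|+|v'(0)|)$. With \eqref{e:C2} and $\Lambda\le Ch(0)$, this proves the claim.
\end{proof}

\subsection{Proofs of Theorems \ref{t:intro} and \ref{t:main}}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Uniqueness.} Let $u,\tilde u\in\M$ and $v=u-\tilde u$. Then $v=G*(av)$, where $a\in[a_0,A]$ is a difference quotient of $S$, with $a=A$ at the zeros of $v$. Moreover,
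\[
v=\alpha_-e^{\nu_-x}+\alpha_+e^{\nu_+x}+O(1).
\]
Near $\pm\infty$, the function $v$ is bounded if $\alpha_\pm=0$ and has no zeros otherwise. So $v$ is admissible with $\kappa_\pm=\nu_\pm$. Proposition \ref{p:harnack} gives (2), and with it the injectivity of $\Q$.

\emph{Existence.} Let $\Gamma=\sum_{k\ge1}\lambda^{k-1}G^{*k}\in L^1$. Since $\Gamma=G+\lambda G*\Gamma$, we have $\Gamma\in W^{3,1}$. Elements $u_0\in\E_0$ satisfy $\lambda G*u_0=u_0$. Hence $u=u_0+w$, with $w$ bounded, lies in $\M$ if and only if $w=\Gamma*N(u)$. In particular $\M\subset C^2$.

Let $\Pi:\R^2\to\E_0$ be the inverse of $\Q|_{\E_0}$. Given $\zeta\in\R^2$, we need a fixed point of the map
\begin{equation}\label{e:fp}
w\longmapsto\Gamma*N\big(w+\Pi(\zeta-\Q w)\big).
\end{equation}
The ball $\{w:\|w\|_{W^{3,\infty}}\le\|\Gamma\|_{W^{3,1}}\|N\|_\infty\}$ is convex and compact in $C^2_{\rm loc}(\R)$. The map \eqref{e:fp} sends this ball into itself, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, and (1) follows.

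\emph{The reduced equation.} By (2), $g$ is globally Lipschitz. Since $\M$ is translation invariant, every $u\in\M$ solves \eqref{e:ode}. By (1) and uniqueness for \eqref{e:ode}, these are all the solutions of \eqref{e:ode}. This proves (3).

\emph{Structure.} If $c=0$, then $\M$ is invariant under $x\mapsto-x$, so $g$ is even in $q$. By (3), $g(p,0)=0$ if and only if the constant $p$ lies in $\M$, that is, $S(p)=p$.

Let $S(p)\ne p$, and replace $N$ by $(1-t)N+tN(p)$ for $0\le t\le1$. This preserves (H2) and the value $S(p)$, so the resulting numbers $g_t(p,0)$ are nonzero. They depend continuously on $t$, because the fixed points of \eqref{e:fp} are unique and lie in one compact set. For $t=1$ the equation is affine, and
\[
g_1(p,0)=|\nu_-\nu_+|\,\frac{p-S(p)}{1-\lambda}.
\]
This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Let $R>\sup|S|$. Define $S_R=S$ on $[-R,R]$, and continue it affinely with slope $1/2$ outside. Then $S_R$ satisfies (H2). A bounded solution of $u=G*S_R(u)$ has $\sup u\le S_R(\sup u)$ and $\inf u\ge S_R(\inf u)$, which forces $|u|\le R$. The same bound holds for $S$. So the two equations have the same bounded solutions, and Theorem \ref{t:main} applies.
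\end{proof}

\subsection{Degenerate nonlinearities --- proof of Theorem \ref{t:deg}}

The difference of two bounded solutions is admissible, so (1) is Proposition \ref{p:simple}.

For (2), apply (1) to $u$ and its reflection about a critical point. If $u$ has two critical points, it is periodic with twice their distance as a period. Critical points therefore cannot accumulate unless $u$ is constant, and the alternatives follow.

For (3), we first note a consequence of Lemma \ref{l:lyap}. Let $v$ be bounded and admissible, with $v(x_0)=0$ and $a\le a_1<1$ on $(-\infty,x_0]$, ignoring the zeros of $v$. Then no nodal interval lies in $(-\infty,x_0)$. So $v$ vanishes there, and $v\equiv0$ by Proposition \ref{p:simple}.

Applied to $v=u-u_*$, this shows that a nonconstant solution with $u(-\infty)=u_*$ stays on one side of $u_*$ near $-\infty$. Two solutions on the same side can be translated so that they agree at $x=0$ and remain close to $u_*$ for $x\le0$. Applying the same observation to their difference shows that they coincide. \qed

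\section{Applications}\label{s:appl}

In this section $K$ and $S$ are as in Theorem \ref{t:intro}, and $S'\ne1$ at all fixed points of $S$. There are then finitely many fixed points. We call one \emph{stable} if $S'<1$ there, and \emph{unstable} otherwise. The stable fixed points are the local maxima of $V$.

We replace $S$ by $S_R$, also in \eqref{e:V}. This changes neither the bounded solutions nor the statements below, since in both versions $V$ decreases as $|p|$ grows beyond $R$.

We use a spatial Hamiltonian of the type found by Bakker and Scheel \cite{BS}. For $u\in\M$ put $f=S(u)$ and $\bar K(t)=\int_t^\infty K$, and define
\[
H(x)=V(u(x))+T(x),\qquad T(x)=\iint_{s<x<t}\bar K(t-s)f'(s)f'(t)\md s\md t .
\]
The integral converges because $|\nu_\pm|\sigma_1<1$. With $\tilde f=f-f(x)$, integration by parts gives
\begin{equation}\label{e:T}
T(x)=\iint_{s<x<t}K(t-s)f'(s)\tilde f(t)\md s\md t=\iint_{s<x<t}K'(t-s)\tilde f(s)\tilde f(t)\md s\md t .
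\end{equation}
Differentiating the definition of $T$ and integrating by parts, we find $T'=f'\,(K*f-f)$. Since $V(u)'=(f-u)f'$, it follows that
\begin{equation}\label{e:H}
H'=-c\,S'(u)\,(u')^2 .
\end{equation}
By \eqref{e:T} and dominated convergence, $T\to0$ at any end where $u$ has a finite limit.

\subsection{Stationary solutions of neural field equations}

Let $c=0$, so that $H$ is constant. A \emph{bump} is a bounded solution with exactly one critical point, about which it is even. A \emph{front} is a bounded solution with no critical point.

\begin{lem}\label{l:T}
Let $u\in\M$ satisfy $u'>0$ on $(-\infty,x_1)$ and $u'<0$ on $(x_1,\infty)$, where $x_1\le\infty$. If $x_1<\infty$, then $V(u(x_1))>H$. If $x<x_1$ and $u(x)$ is a fixed point of $S$, then $V(u(x))<H$.
\end{lem}

\begin{proof}
The first claim follows from the last expression in \eqref{e:T}, since $K'<0$ on $(0,\infty)$.

For the second, the equation at $x$ reads $\int K(t-x)\tilde f(t)\md t=0$. Since $\tilde f<0$ to the left of $x$,
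\[
\int_x^\infty K(t-x)\tilde f(t)\md t>0 .
\]
On $(x,\infty)$ the function $\tilde f$ is positive, or it changes sign once, from positive to negative, at some point $t_0$. For $s<x$, the ratio $K(t-s)/K(t-x)$ is positive and nonincreasing in $t$, by log-concavity. Comparing it with its value at $t_0$, we get $\int_x^\infty K(t-s)\tilde f(t)\md t>0$. As $f'(s)>0$, the middle expression in \eqref{e:T} is positive.
\end{proof}

The next theorem shows that fronts and bumps obey the same rule as for the Newton equation $w''+V'(w)=0$; compare \cite{BL}.

\begin{thm}[Classification of stationary states]\label{t:stat}
Let $u_*$ be a stable fixed point, and put $b=\inf\{p>u_*:V(p)\ge V(u_*)\}$. Consider bounded solutions with $u(-\infty)=u_*$ and $u>u_*$ near $-\infty$, up to translation.
\begin{enumerate}
\item[(a)] If $b=\infty$, there is none.
\item[(b)] If $b<\infty$ and $S(b)=b$, there is exactly one. It is a front from $u_*$ to $b$.
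\item[(c)] If $b<\infty$ and $S(b)\ne b$, there is exactly one. It is a bump with maximum greater than $b$.
\end{enumerate}
The symmetric statement holds below $u_*$. Every other nonconstant bounded solution is periodic. Apart from finitely many orbits, periodic solutions fill every region of the $(u,u')$-plane enclosed by a bump or by a front and its mirror image.
\end{thm}

\begin{proof}
\emph{An orbit leaving $u_*$.} Choose $p_1>u_*$ so that $g(p,0)>0$ on $(u_*,p_1]$, using Theorem \ref{t:main}(4). For $p\in(u_*,p_1)$, the solution through $(p,0)$ increases until it reaches $p_1$. Indeed, it cannot turn around in $[p,p_1]$, and there is no fixed point there to which it could converge. Its slope $q$ on arrival is bounded, since $q\,\mathrm dq/\mathrm du=g\le C(1+q)$. Its arrival time tends to infinity as $p\downarrow u_*$.

Translating the arrival time to zero and passing to a limit, we obtain a nonconstant $u\in\M$ that is nondecreasing on $(-\infty,0]$ and has $u(-\infty)=u_*$.

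\emph{Its fate.} For any such solution $H=V(u_*)$. By reversibility, it increases to $+\infty$, or is a front, or is a bump. By Lemma \ref{l:T}, every fixed point that it crosses has $V<V(u_*)$. Recall that local maxima of $V$ occur only at fixed points.
\begin{itemize}
\item If $u$ increases to $+\infty$, it crosses all fixed points above $u_*$. So $V<V(u_*)$ on $(u_*,\infty)$, and $b=\infty$.
\item If $u$ is a front with limit $b'$, then $b'$ is a fixed point with $V(b')=H=V(u_*)$, and $V<V(u_*)$ on $(u_*,b')$. So $b=b'$.
\item If $u$ is a bump, then $V(\max u)>V(u_*)$, so $b<\max u$. Since $u$ crosses $b$ and $V(b)=V(u_*)$, the point $b$ is not fixed.
\end{itemize}
The three cases therefore correspond to (a), (b), (c). Uniqueness is Theorem \ref{t:deg}(3).

\emph{Other solutions.} By Theorem \ref{t:deg}(2), a nonconstant, nonperiodic bounded solution is a front or a bump, so it tends to a fixed point $u_0$ at $-\infty$. Suppose that $u_0$ is unstable and, say, that $u$ initially increases. The next fixed point $u_0'$ above $u_0$ has $V(u_0')>V(u_0)=H$. By Lemma \ref{l:T}, $u$ neither crosses $u_0'$ nor converges to it. So $u$ is a bump with values in $(u_0,u_0']$, and $S(u)-u$ is nonnegative and not identically zero. On the other hand, $f$ has the same limit at both ends, so
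\[
\int_{-L}^L\big(S(u)-u\big)\md x=\int_{-L}^L(f-K*f)\md x\longrightarrow0\qquad\text{as }L\to\infty .
\]
This contradiction shows that $u_0$ is stable.

Finally, orbits of \eqref{e:ode} inside a closed invariant curve are bounded, so they are bounded solutions. Only finitely many of them are constants, fronts or bumps.
\end{proof}

\subsection{Bistable fields and traveling waves --- proof of Corollary \ref{c:bist}}

Let $c=0$. Theorem \ref{t:stat} gives the stated list of fronts and bumps. The curve they form encloses the points $(p,0)$ with $u_1<p<u_2$, and the orbit through such a point is periodic with minimum $p$. Conversely, all bounded solutions take values in $[u_1,u_3]$. The minimum $p$ of a nonconstant periodic solution has $g(p,0)>0$, so it lies in $(u_1,u_2)$.

Let $c>0$; the case $c<0$ follows by reflection. For a nonconstant bounded solution, $H$ is bounded and nonincreasing, by \eqref{e:H}. Every limit of translates $u(\cdot+x_n)$ with $x_n\to\pm\infty$ has constant $H$. By \eqref{e:H}, such a limit is a constant solution. Since the fixed points are isolated, $u(\pm\infty)$ exist, and
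\[
V(u(-\infty))>V(u(+\infty)).
\]
The minimum of $V$ on $[u_1,u_3]$ is attained at $u_2$. So $u$ leaves $u_1$ upward or $u_3$ downward. By Theorem \ref{t:deg}(3), there is at most one solution of each kind. \qed

\section{Discussion}\label{s:disc}

\paragraph{The role of total positivity.}
The familiar weaker assumptions on $K$ do not suffice. The kernel with $\hat K(\xi)=e^{-\xi^2}(\sin\xi/\xi)^2$ is even, positive, analytic, log-concave and positive definite. Its transform takes some positive value $1/a$ at two frequencies $0<\xi_1<\xi_2$. If $S(u)=au$ near $0$, small multiples of $\cos\xi_1x-\cos\xi_2x$ are stationary solutions. They have the same value and slope at the origin as the zero solution, so Theorem \ref{t:intro} fails.

Uniqueness of bumps can fail arbitrarily close to the Gaussian, as the next result shows. It is proved in Appendix \ref{a:two}.

\begin{prop}\label{p:two}
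Let $K$ be an even, positive Schwartz function with $K'<0$ on $(0,\infty)$. Suppose that $K(0)K(2y_0)>K(y_0)^2$ for some $y_0>0$. Then there is a smooth bounded $S$ with $S'>0$, $S(0)=0$ and $S'(0)<1$ for which $u=K*S(u)$ has two distinct even, positive solutions vanishing at infinity.
\end{prop}

For example, multiples of $e^{-x^2}+\eps e^{-x^2/5}$ satisfy the assumption for $0<\eps<1/16$, with $y_0$ defined by $e^{-4y_0^2/5}=\eps$. Total positivity entered the reduction only through the minors in \eqref{e:sign}. We do not know whether Theorem \ref{t:intro} for all $S$ forces $K$ to be totally positive.

\paragraph{Smoothness.}
The local manifolds of \cite{FS} are $C^k$, whereas we obtain Lipschitz regularity. This is enough for planar phase portraits. We expect $g$ to be $C^1$ when $S$ is, but we have not proved it.

\paragraph{Systems, inhibition, and discontinuous firing rates.}
The local theory of \cite{FS} covers systems and sign-changing kernels. Our global theory needs a scalar equation and an increasing nonlinearity. The bound $a\le A$ in Lemma \ref{l:lyap} also excludes the Heaviside firing rate of \cite{FK}. Corollary \ref{c:bist} establishes the counterpart of the conjecture made there for smooth sigmoids and kernels satisfying (H1).

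\appendix
\section{Construction of cut-off functions}\label{a:cut}

We prove Lemma \ref{l:cut}. Compactly supported cut-offs cannot be used, because $X$ may consist of analytic functions. Put $D=\gamma+\sum_j\sigma_j^2$. Let $\Theta$ be the Gaussian distribution function with $\widehat{\Theta'}(\xi)=e^{-2D\xi^2}$, and write $\langle t\rangle=(1+t^2)^{1/2}$.

\emph{Two symbol estimates.} The function $\log m$ is concave and increasing in $\xi^2$, vanishes at the origin, and has slope $D$ there. Since $(\xi+h)^2\le\frac32\xi^2+3h^2$,
\begin{equation}\label{e:m}
m(\xi+h)\le m(\xi)^{3/2}e^{3Dh^2}.
\end{equation}
For $\kappa\in\Sigma$ we have $|1-\sigma_j^2(\kappa+i\xi)^2|\ge(1-\sigma_j^2\kappa^2)(1+\sigma_j^2\xi^2)$. Hence $G_\kappa=e^{-\kappa x}G$ satisfies
\begin{equation}\label{e:Gk}
|\hat G_\kappa(\xi)|=|E(\kappa+i\xi)|^{-1}\le\frac{C_\kappa}{m(\xi)\langle c\xi\rangle}.
\end{equation}

\emph{A commutator bound.} We claim that
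\begin{equation}\label{e:comm}
|F(y)|\le e^{\kappa_-y}+e^{\kappa_+y}\quad\Longrightarrow\quad\|\Theta\,(G*F)-G*(\Theta F)\|_X\le C .
\end{equation}
The commutator equals $\int F(y)k_y\md y$, where $k_y=(\Theta-\Theta(y))\,G(\cdot-y)$. Let $y\ge0$, and fix $\kappa\in\Sigma$ with $\kappa>\kappa_+$. With $\theta(x)=(1-\Theta(x))e^{\kappa x}$ we have
\[
k_y=(1-\Theta(y))\,G(\cdot-y)-e^{-\kappa y}\,\theta\,G_\kappa(\cdot-y).
\]
The first term has norm at most $Ce^{-\kappa y}$, since $\|G\|_X^2=K(0)$. Integration by parts gives $|\hat\theta(h)|\le Ce^{-2Dh^2}$. By Minkowski's inequality, \eqref{e:m} and \eqref{e:Gk},
\[
\|\theta\,G_\kappa(\cdot-y)\|_X\le C\int e^{-2Dh^2}\langle ch\rangle\,e^{3Dh^2/2}\md h\ \|m^{-1/4}\|_{L^2}.
\]
The right side is finite because $m\ge C^{-1}(1+\xi^4)$. So $\|k_y\|_X\le Ce^{-\kappa y}$ for $y\ge0$. For $y\le0$ the same argument applies, with $\kappa<\kappa_-$ and with $\Theta$ in place of $1-\Theta$. Integrating in $y$ proves \eqref{e:comm}.

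\emph{Conclusion.} Put $\eta_n=\Theta_n^--\Theta_n^+$, where
\begin{itemize}
\item $\Theta_n^-=\Theta(\cdot+n)$ if $v$ is bounded near $-\infty$, and $\Theta_n^-=1$ otherwise;
\item $\Theta_n^+=\Theta(\cdot-n)$ if $v$ is bounded near $+\infty$, and $\Theta_n^+=0$ otherwise.
\end{itemize}
Then $0\le\eta_n\le1$, the functions $\eta_n$ have the required decay, and $\eta_n\to1$ locally uniformly.

If $v$ is bounded near $-\infty$, the translates $\mu(\cdot-n)$ satisfy the hypothesis of \eqref{e:comm} up to a constant independent of $n\ge0$. The same holds for $\mu(\cdot+n)$ if $v$ is bounded near $+\infty$. Since the norm of $X$ is translation invariant, the sequence $e_n=\eta_nv-G*(\eta_n\mu)$ is bounded in $X$. It tends to zero pointwise, by dominated convergence, and hence weakly in $X$. By Mazur's lemma, a finite convex combination of the $e_n$ with large $n$ has norm at most $\eps$. The same combination of the $\eta_n$ is the required function $\eta$. \qed

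\section{Two bumps for kernels that are not totally positive}\label{a:two}

We prove Proposition \ref{p:two} by first using a step function and then smoothing it, in the spirit of \cite{OPKS}.

For $0\le z<y$ let $U_{y,z}=K*(\mathbf 1_{(-y,y)}+\mathbf 1_{(-z,z)})$. This function is even and has negative derivative on $(0,\infty)$. The map
\[
\Phi(y,z)=\big(U_{y,z}(y),U_{y,z}(z)\big)=\Big(\int_0^{2y}K+\int_{y-z}^{y+z}K,\ \int_{z-y}^{z+y}K+\int_0^{2z}K\Big)
\]
extends smoothly across $z=0$. Its Jacobian determinant at $(y_0,0)$ is $4\big(K(0)K(2y_0)-K(y_0)^2\big)>0$.

Write $\Phi(y_0,0)=(\theta,\theta_0)$. For $\theta'$ slightly larger than $\theta_0$, the point $(y,z)=\Phi^{-1}(\theta,\theta')$ has $z>0$. Since $\max U_{y_0,0}=\theta_0<\theta'$, both $U_{y_0,0}$ and $U_{y,z}$ solve $u=K*S_0(u)$, where $S_0=\mathbf 1_{(\theta,\infty)}+\mathbf 1_{(\theta',\infty)}$.

Let $Y$ be the Banach space of even $C^1$ functions with $u,u'\to0$ at infinity. Near either solution, and for small $t$, the map $F_t(u)=K*S_0(u-t)$ into $Y$ is jointly $C^1$ in $(u,t)$, because the thresholds that are reached are crossed transversally. The derivative $DF_0$ has finite rank. At $U_{y,z}$, a nonzero element of the kernel of $I-DF_0$ would give a null vector of $D\Phi(y,z)$, namely the displacement of the two threshold crossings. At $U_{y_0,0}$ it would give $K(2y_0)=0$. So $I-DF_0$ is invertible at both solutions.

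Let $S_\eps=\eps\tanh+\varphi_\eps*S_0$, where $\varphi_\eps$ is a mollifier supported in $[-\eps,\eps]$. Then
\[
K*S_\eps(u)=\eps K*\tanh u+\int\varphi_\eps(t)F_t(u)\md t .
\]
For small $\eps>0$, the implicit function theorem gives one solution near each of $U_{y_0,0}$ and $U_{y,z}$. Their negative parts satisfy $\|u_-\|_\infty\le\eps\|K\|_{L^1}\|u_-\|_\infty$. So both solutions are nonnegative, and hence positive. \qed

\end{document}
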